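# Identifying Subtype Switching and Causal Etiologic Heterogeneity under Unmeasured Common Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exposure can change both whether a person develops a disease and which subtype develops. These effects are hard to learn for two reasons: the subtypes share unmeasured causes, and the probability that the exposure switches a person between subtypes is not identified nonparametrically. The Subtype-Free Average Causal Effect (SF-ACE) has therefore been identified by ruling switching out. We remove both obstacles in a semiparametric extension of multinomial regression, in which the exposure shifts a latent liability for each subtype. The covariate effects and the joint distribution of the unmeasured causes are unspecified, and no covariate needs to be specific to a subtype. Under support and rank conditions, a binary exposure identifies its coefficients up to a common scale. It also identifies the joint distribution of the potential outcomes, and hence the switching probabilities and the SF-ACE. For two subtypes, the rank condition says that two observable matrices do not commute. In the two-subtype logit model with arbitrary finite-mean frailties, no rank condition is needed. We show how identification can fail, and we construct a root-$n$ asymptotically normal estimator that gives a test of etiologic heterogeneity.

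## 1 Introduction

Many diseases divide into molecular subtypes, and epidemiologists want to know whether an exposure acts on these subtypes differently (Ogino et al., 2016). A standard example is smoking and colorectal cancer classified by microsatellite instability (MSI). The usual analysis compares the exposure coefficients of a multinomial regression. These coefficients lose their causal meaning when the subtypes share unmeasured causes, as subtypes of one disease are expected to (Nevo et al., 2021).

Sasson et al. (2022) proposed the SF-ACE, the effect on one subtype among people who would not develop another subtype at either exposure level. They identified it under Subtype Monotonicity, which forbids the exposure to move anyone out of a subtype. Without this assumption, the SF-ACE depends on switching probabilities, which they treated as sensitivity parameters. In their application, the evidence for heterogeneity depended on the values chosen.

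In this paper, we show that heterogeneity and switching can be learned from the data. We keep the additive latent liabilities that underlie multinomial regression, and leave the covariate effects and the distribution of the unmeasured causes unspecified. Within this model, Subtype Monotonicity turns out to be the hypothesis of no heterogeneity. Our main result is that a binary exposure and ordinary covariates identify the relative effects on the liabilities and the joint distribution of the potential outcomes.

The argument uses the competition between subtypes. The data reveal the map that takes a person's vector of subtype risks without exposure to the vector with exposure. The Jacobian of the risks with respect to the liabilities is symmetric. Imposing this symmetry at several successive images under the observed map leaves only one possible liability scale. The argument has no counterpart for a binary outcome, where symmetry is vacuous.

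Section 2 sets up the problem and Section 3 reviews related work. Section 4 presents the identification and estimation results, and Section 5 discusses their scope. All proofs are in the Appendix.

## 2 Preliminaries

Let $A\in\{0,1\}$ be the exposure and $X$ the measured covariates. The potential outcome $Y(a)\in\{0,\dots,K\}$ is $0$ for no disease and $k$ for subtype $k$, where $K\ge2$. We observe i.i.d. copies of $(X,A,Y)$ with $Y=Y(A)$, and assume $0<e(X)<1$, where $e(x)=\Pr(A=1\mid X=x)$. Let $\pi(a,x)$ be the vector with entries $\Pr(Y=k\mid A=a,X=x)$, $k=1,\dots,K$. In our model it lies in the open simplex $\Delta=\{p\in\mathbb R^K:p_k>0,\ \sum_kp_k<1\}$.

Write
$$s_{jk}(x)=\Pr[Y(0)=j,\,Y(1)=k\mid X=x],\qquad s_{jk}=E[s_{jk}(X)].$$
All the estimands of Sasson et al. (2022) are functions of these probabilities:
$$\text{SF-ACE}^{(k)}_D=\frac{s_{0k}-s_{k0}}{s_{00}+s_{0k}+s_{k0}+s_{kk}},\qquad \text{SF-ACE}^{(k)}_{RR}=\frac{s_{0k}+s_{kk}}{s_{k0}+s_{kk}}.$$
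For $K=2$, their switching probability $\lambda_1$ is $s_{12}/(s_{10}+s_{11}+s_{12})$, and $\lambda_2$ is analogous.

**Assumption 1 (Additive liabilities).** There are $\beta\in\mathbb R^K$, a function $g$ with values in $\mathbb R^K$, and a random vector $\varepsilon\in\mathbb R^K$ independent of $(A,X)$, such that
$$Y(a)=\arg\max_{0\le k\le K}\{\beta_ka+g_k(X)+\varepsilon_k\},\qquad a=0,1,$$
where $\beta_0=g_0=\varepsilon_0=0$.

The vector $\varepsilon$ collects the unmeasured causes, and its coordinates may be dependent. Let $P_k(v)$ be the probability that $v_k+\varepsilon_k$ is the largest of the $K+1$ numbers $v_j+\varepsilon_j$. Only differences matter, so we identify $v\in\mathbb R^{K+1}$ with $(v_1-v_0,\dots,v_K-v_0)\in\mathbb R^K$. With $P=(P_1,\dots,P_K)$,
$$\pi(a,x)=P(g(x)+a\beta).\tag{1}$$

**Assumption 2 (Smooth competition).** The vector $\varepsilon$ has a density, $P$ is infinitely differentiable, and $w_{jk}(v)=-\partial P_j(v)/\partial v_k$ is positive for all $v$ and all $j\ne k$ in $\{0,\dots,K\}$.

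The Jacobian $H=DP$ is then symmetric and positive definite. Also, $P$ is a diffeomorphism from $\mathbb R^K$ onto $\Delta$, and its inverse is the gradient of a convex function $f$ (Section A.1).

The leading example is the *logit-frailty model*
$$\Pr[Y(a)=k\mid X,U]=q_k(\beta a+g(X)+U),\qquad q_k(v)=\frac{e^{v_k}}{\sum_{j=0}^Ke^{v_j}},\tag{2}$$
where $U$ is any random vector independent of $(A,X)$ and $U_0=0$. It corresponds to $\varepsilon_k=U_k+G_k-G_0$ with independent standard Gumbel variables $G_k$. Here $w_{jk}(v)=E[q_j(v+U)q_k(v+U)]$, so Assumption 2 holds. The map $P$ is real analytic, because $q$ has a bounded holomorphic extension to $\{|\operatorname{Im}v_k|<\pi/4\}$. The simulation model of Sasson et al. is the case of linear $g$, normal $U$ and $\beta_1=\beta_2$.

A quantity is *identified* if it is the same in all models that satisfy Assumptions 1 and 2 and give the same law of $(X,A,Y)$. Multiplying $(\beta,g,\varepsilon)$ by a positive constant changes nothing, so $\beta$ can be identified at most up to scale. We assume $\beta\neq0$. The excluded case is recognized by $\pi(1,X)=\pi(0,X)$.

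## 3 Review of existing approaches

### 3.1 Statistical models for unordered outcomes

Regression models for subtypes specify the link function and do not model unmeasured common causes (see Sun et al., 2017). In econometrics, Assumption 1 is the additive random utility model (McFadden, 1981). Its nonparametric identification usually rests on regressors that affect only one alternative (Matzkin, 1993), and without them even the multinomial probit model is fragile (Keane, 1992). A covariate known to affect only one tumor subtype is rarely available.

The closest result is that of Allen and Rehbeck (2019), who use the symmetry of $DP$ to identify utility functions from alternative-specific regressors. We take the use of symmetry from them. Kristensen and Zhu (2026) use it in models of rational inattention. Berry and Haile (2024) allow covariates that affect all alternatives, but rely on variation across markets and normalize the index by an invertible matrix. Such a normalization would erase the comparison of $\beta_1$ with $\beta_2$.

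Offsetting a binary treatment by a change in covariates goes back to Vytlacil and Yildiz (2007). Iterating an observed map appears in Torgovitsky (2015) and D'Haultfœuille and Février (2015). To our knowledge, imposing symmetry along the iterates is new, as is the resulting identification from a binary regressor with both $g$ and $P$ unknown.

### 3.2 Causal effects for competing events

The usual identification results for direct effects (Young et al., 2020) and separable effects (Stensrud et al., 2020) exclude unmeasured common causes of the competing events. Restrictions on the support of $(Y(0),Y(1))$ identify its law only if they leave at most $2K+1$ cells (Koch and Imai, 2026). Our model can have $(K+1)(K+2)/2$ cells. Oberst and Sontag (2019) compute categorical counterfactuals by fixing the noise to be Gumbel, whereas we learn its distribution.

## 4 Subtype switching under additive liabilities

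### 4.1 Interpretation of the model

For $v\in\mathbb R^K$, define a path between $v+\beta$ and $v$ by
$$\gamma_v(t)=\big(v_i+(\beta_i-t)^+\big)_{i=0}^K,\qquad \min_{0\le i\le K}\beta_i\le t\le\max_{0\le i\le K}\beta_i .$$
The following is a form of the transition formula of de Palma and Kilani (2011).

**Proposition 1.** *Under Assumptions 1 and 2, for $j\neq k$, $s_{jk}(x)=0$ if $\beta_j\ge\beta_k$, and otherwise*
$$s_{jk}(x)=\int_{\beta_j}^{\beta_k}w_{jk}(\gamma_{g(x)}(t))\,dt>0.\tag{3}$$

The diagonal terms $s_{jj}(x)$ follow from the margins. For example, if $K=2$ and $0\le\beta_1\le\beta_2$, then $s_{21}(x)=0$ and
$$s_{12}(x)=P_1(g(x))-P_1\big(g(x)+(0,\beta_2-\beta_1)\big).\tag{4}$$

Thus the exposure never prevents disease exactly when all $\beta_k\ge0$. Subtype Monotonicity holds for every subtype exactly when $\beta_1=\dots=\beta_K\ge0$. We impose neither condition. Formula (3) does not by itself identify anything, because $\beta$, $g$ and $P$ are unknown.

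### 4.2 Identifiability

Let $V$ be the interior of the support of $g(X)$. It is nonempty when the covariates can move the $K$ risks independently. By (1),
$$\pi(1,X)=\Phi(\pi(0,X)),\qquad \Phi(p)=P(P^{-1}(p)+\beta),$$
so the map $\Phi$ is identified on $P(V)$.

Fix an integer $m\geq1$. The *chain* starting at $v$ is $v,v+\beta,\dots,v+m\beta$. It is *observed* if its first $m$ points lie in $V$. For $m=2$, this means that the risk vector of an exposed person at $v$ also occurs among the unexposed. Define the space of $K\times K$ matrices
$$\mathcal Z_m(v)=\{M:\ H(v+i\beta)M\text{ is symmetric for }i=0,\dots,m\}.$$
We call $v$ and its chain *regular* if $\mathcal Z_m(v)$ contains only multiples of the identity. We call $v$ *weakly regular* if $\beta$ is an eigenvector of every matrix in $\mathcal Z_m(v)$. Regular points are weakly regular.

Regularity of an observed chain is a property of the observed law. With $p=P(v)$, the Jacobian of the $i$th iterate of $\Phi$ is
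$$J_i=D\Phi^i(p)=H(v+i\beta)H(v)^{-1}.$$
Hence $v$ is regular exactly when the symmetric matrices $S$ that make $J_1S,\dots,J_mS$ symmetric form a one-dimensional space. That space is then spanned by $H(v)$. For $K=m=2$, the following are equivalent (Section A.3):

- $v$ is regular;
- $H(v)$, $H(v+\beta)$ and $H(v+2\beta)$ are linearly independent;
- $D\Phi(p)$ and $D\Phi(\Phi(p))$ do not commute.

Below, $[v,v']$ denotes a line segment.

**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(a) Suppose $[v_0,v_0+m\beta]\subset V$ and the weakly regular points are dense in $[v_0,v_0+\beta]$. Then $\beta$ is identified up to a positive scalar.*

*(b) Let $\Omega$ be a connected open set in which the points lying on observed regular chains are dense. Suppose $\Omega$ contains $v_0$ and $v_0+\beta$ for some $v_0\in V$. Then for any observationally equivalent model $(\tilde\beta,\tilde g,\tilde P)$ there are $c>0$ and $u_0\in\mathbb R^K$ with*
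$$\tilde\beta=c\beta,\qquad \tilde P(cv+u_0)=P(v)\quad\text{for all }v\in\Omega .$$
*Moreover, all the $s_{jk}(x)$ are identified for almost every $x$ whose path $\gamma_{g(x)}$ lies in $\Omega$.*

Part (a) determines whether, and in what ratio, the exposure acts differently on the subtypes. Part (b) gives the switching probabilities and the SF-ACEs in any covariate subgroup whose paths lie in $\Omega$. If $V=\mathbb R^K$ and the regular points are dense, it gives them in the whole population.

The theorem uses no limit in which a risk tends to zero. It also allows every covariate to affect every subtype.

### 4.3 Multinomial regression with unmeasured common causes

When $P$ is analytic, as in model (2), any open set of risk vectors is enough.

**Theorem 2.** *Let Assumptions 1 and 2 hold, with $P$ real analytic and $V$ nonempty. In (a) and (b), identification is among all models with real analytic $P$.*

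*(a) The sign of $\beta_j-\beta_k$ is identified for all $j,k\in\{0,\dots,K\}$.*

*(b) If some $v\in\mathbb R^K$ is regular for some $m$, then $\beta$, $g$ and the law of $\varepsilon$ are identified up to location and a common scale. Hence the law of $(X,Y(0),Y(1))$ is identified.*

*(c) In model (2), suppose that $\beta_0,\dots,\beta_K$ are distinct and that $E\,e^{U_k-U_{j^*}}<\infty$ for all $k$, where $j^*$ indexes the smallest $\beta_j$. Then almost every $v$ is regular with $m=K(K+1)/2-1$.*

For an exposure that raises every liability, the moment condition is $E\,e^{U_k}<\infty$. This is the finite-mean frailty condition of Elbers and Ridder (1982); see also Heckman and Honoré (1989). We use it only to verify regularity, and competing models need not satisfy it.

**Corollary 1.** *Let $K=2$, and let the data come from model (2) with $V$ nonempty and $E\,e^{U_k-U_j}<\infty$ for all $j,k$. Then, for every $\beta$, every $g$ and every such law of $U$, the following are identified among analytic models: $\beta$ up to scale, $\lambda_1$, $\lambda_2$, and both SF-ACEs on the difference and risk ratio scales.*

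Theorem 2(b) reaches beyond the SF-ACE. Setting the exposure of pathway $k$ to $a_k$ gives the risks $E[P(g(X)+(\beta_1a_1,\dots,\beta_Ka_K))]$. Eliminating subtype $k$ corresponds to $v_k\to-\infty$. With the interventions defined in this way, separable and direct effects are identified despite the unmeasured common causes.

### 4.4 Failure of identification

Neither the support condition nor the rank condition of Theorem 1 can simply be dropped.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $\varepsilon$ have a smooth positive density. The direction of $\beta$ is not identified in either of the following cases.*

*(a) The support $\mathcal G$ of $g(X)$ is compact and disjoint from $\mathcal G+\beta$.*

*(b) $K=m=2$, $P$ is analytic and no point is regular. At no point $v$ of a line $v_0+\mathbb R\beta$ is $\beta$ an eigenvector of $H(v)^{-1}H(v+\beta)$. The set $\mathcal G$ lies in a sufficiently small neighborhood of a compact segment of this line, which may have any length.*

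The competing models constructed in the proof are smooth and need not be analytic, so there is no conflict with Theorem 2.

### 4.5 Estimation

Although $P$ and $g$ are both unknown, the direction of $\beta$ can be estimated at the parametric rate. The starting point is that (1) is linear in $(f,\beta)$:
$$\nabla f(\pi(1,x))-\nabla f(\pi(0,x))=\beta .$$

**Assumption 3.**

- On an open set $B\subset\mathbb R^d$, $X$ has a smooth positive density, and $g$ is smooth with derivative of rank $K$.
- A known compact convex set $\Delta_0\subset\Delta$ contains $\pi(a,x)$ for $x\in B$ and $a=0,1$.
- The set $g(B)$ contains a segment $[v_0,v_0+m\beta]$. In a neighborhood of $[v_0,v_0+\beta]$, all points are weakly regular and $\dim\mathcal Z_m$ is constant.
- A vector $\ell$ with $\ell^\top\beta>0$ is known.

The rank requirement holds if $[v_0,v_0+\beta]$ consists of regular points. It also holds in the ordinary logit model under the null hypothesis $\beta_1=\dots=\beta_K$ (Section A.3).

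Our target is $z^\top\theta$, where $\theta=\beta/\ell^\top\beta$ and $z$ is not proportional to $\ell$. We use sample splitting and orthogonal scores (Chernozhukov et al., 2018), together with a regularized weight function in the manner of Bennett et al. (2022). The new ingredient is the proof that a smooth weight function exists.

Let $\mathcal F$ be a Sobolev space of order greater than $K/2+3$ on $\Delta_0$. Let $\mathcal H$ be a Sobolev space of order greater than $d/2$ of maps $\mathbb R^d\to\mathbb R^K$. Split the sample into three equal parts.

**Step 1.** From the first part, obtain estimates $\hat\pi_a(x)\in\Delta_0$ of $\pi(a,x)$, and an estimate $\hat e$ uniformly bounded away from 0 and 1. Put $\hat e_1=\hat e$ and $\hat e_0=1-\hat e$, and let $\mathbf Y$ be the vector of subtype indicators. For $\eta=(h,b)\in\mathcal F\times\mathbb R^K$, define
$$\xi_a=\nabla h(\hat\pi_a)+\frac{1\{A=a\}}{\hat e_a}\nabla^2h(\hat\pi_a)(\mathbf Y-\hat\pi_a),\qquad S(\eta)=1\{X\in B\}(\xi_1-\xi_0-b).$$

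**Step 2.** Define $\hat T:\mathcal F\times\mathbb R^K\to\mathcal H$ by letting $\langle\hat T\eta,\Psi\rangle$ be the average of $\Psi(X)^\top S(\eta)$ over the second part. Let $\hat\eta=(\hat h,\hat b)$ minimize $\|\hat T\eta\|$ over the convex set
$$\mathcal C=\{\eta:\ \|\eta\|\le R,\ \nabla^2h\succeq I/R,\ \ell^\top b=1\}.$$
Let $\hat\Psi\in\mathcal H$ minimize
$$\sup_{\|\eta\|\le1,\ \ell^\top b=0}\big|\langle\hat T\eta,\Psi\rangle-z^\top b\big|^2+\alpha_n\|\Psi\|^2 .$$

**Step 3.** Let $\hat\theta_z$ and $\hat\sigma^2$ be the mean and variance of $z^\top\hat b-\hat\Psi(X)^\top S(\hat\eta)$ over the third part.

**Theorem 4.** *Let Assumptions 1–3 hold. Let $R$ be large enough that $\eta_0=(f,\beta)/\ell^\top\beta$ lies in $\mathcal C$, and let $\alpha_n\to0$ and $n\alpha_n\to\infty$. Suppose that, in the $L^2$ norm of the law of $X$ restricted to $B$,*
$$\|\hat\pi-\pi\|\,\big(\|\hat\pi-\pi\|+\|\hat e-e\|\big)=o_p(n^{-1/2}).$$

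*(a) We have $\hat\sigma=O_p(1)$ and $\sqrt{n/3}\,(\hat\theta_z-z^\top\theta)/\hat\sigma\to N(0,1)$ in distribution.*

*(b) Let $\Omega$ be as in Theorem 1(b), with $g(B)$ in place of $V$, and let $\gamma_{g(x)}$ lie in $\Omega$. Let $\hat p$ be consistent for $\pi(0,x)$. Then (3), evaluated at $\big((\nabla\hat h)^{-1},\hat b,\nabla\hat h(\hat p)\big)$ in place of $(P,\beta,g(x))$, is consistent for $s_{jk}(x)$.*

The contrast $z^\top\beta=\beta_j-\beta_k$ gives a Wald test of heterogeneity between subtypes $j$ and $k$. This test requires no parametric model for the unmeasured common causes or for the covariate effects.

## 5 Discussion

Assumption 1 is substantive. It makes the exposure effect constant on the liability scale and excludes unmeasured confounding of the exposure. It has testable consequences: for instance, $D\Phi$ is a product of two positive definite matrices and must have positive eigenvalues. The use of the same $\varepsilon$ at both exposure levels cannot be tested. The conclusions about $\beta$ need only (1), while those about switching need this cross-world statement as well.

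Multi-level and continuous exposures need no new argument. Replace $\beta a$ by an arbitrary function $b(a)$ with $b(0)=0$. If Theorem 2(b) applies to one pair of levels, then $P$ and $g$ are identified, and (1) gives $b(a)$ at every other level.

For a rare disease with moderate frailty, $H$ is nearly diagonal and the chains are close to irregular. Estimates of $\beta_2/\beta_1$ should then be expected to be imprecise. Switching, however, is also rare. In model (2) with $0\le\beta_1\le\beta_2$, formula (4) gives
$$\lambda_1\le(e^{\beta_2-\beta_1}-1)\,\frac{E[q_1q_2]}{E[q_1]},$$
with $q$ evaluated at $g(X)+U$. Sasson et al. rejected homogeneity for $\lambda_1\ge0.04$. As a rough illustration, take their risk ratios 1.26 and 1.48 for $e^{\beta_1}$ and $e^{\beta_2}$. Then $\lambda_1=0.04$ requires $E[q_1q_2]/E[q_1]>0.2$, against an average MSI-high risk of about 0.001.

Our results are theoretical, and we have not studied finite-sample behavior. For the switching probabilities we prove consistency but no limit distribution. The analytic continuation in Theorem 2 establishes identification but does not provide stable extrapolation beyond the region covered by Theorem 1.

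## Appendix A: Proofs and additional theory

### A.1 Properties of $P$

The function $W(v)=E[\max_k(v_k+\varepsilon_k)-\max_k\varepsilon_k]$ is finite and convex, and its gradient is $P$. Hence $w_{jk}=w_{kj}$ and, with $y_0=0$,
$$y^\top H(v)y=\sum_{0\le j<k\le K}w_{jk}(v)(y_j-y_k)^2.\tag{A.1}$$
So $H$ is positive definite, and $P$ is an injective local diffeomorphism. Its image is open and therefore lies in $\Delta$.

By dominated convergence, $W(tv)/t\to\max_{0\le k\le K}v_k$ as $t\to\infty$. This limit exceeds $p^\top v$ for $p\in\Delta$ and $v\neq0$. The convex function $W(v)-p^\top v$ thus attains its minimum, so $P$ is onto $\Delta$. Its inverse is $\nabla f$, where $f$ is the convex conjugate of $W$.

Finally, $P_0(-y)$ is the distribution function of $\varepsilon$ at $y$. Thus $P$ determines the law of $\varepsilon$.

### A.2 Proof of Proposition 1

Fix $v=g(x)$. Put $L_i=v_i+\varepsilon_i$ and $\sigma=L_k+\beta_k-L_j$. Up to ties, which have probability zero, the event $\{Y(0)=j,Y(1)=k\}$ equals
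$$\mathcal E=\{\beta_j\le\sigma\le\beta_k,\ \ L_j\ge L_i+(\beta_i-\sigma)^+\text{ for all }i\ne j,k\}.$$
This event is null unless $\beta_j<\beta_k$. For $\beta_j\le t<t'\le\beta_k$, the probability of $\mathcal E\cap\{t<\sigma\le t'\}$ lies between $Q(t)$ and $Q(t')$, where
$$Q(r)=\Pr\big[t<\sigma\le t',\ L_j\ge L_i+(\beta_i-r)^+\text{ for all }i\neq j,k\big].$$
Let $y$ and $y'$ agree with $\gamma_v(r)$ except in coordinate $k$, where they equal $v_k+\beta_k-t'$ and $v_k+\beta_k-t$. For $r\in\{t,t'\}$,
$$Q(r)=P_j(y)-P_j(y')=(t'-t)\{w_{jk}(\gamma_v(t))+o(1)\},$$
uniformly as $t'-t\to0$. Summing over a fine partition of $[\beta_j,\beta_k]$ gives (3). ∎

### A.3 Two facts about regularity

**The case $K=m=2$.** Write $H_i=H(v+i\beta)$, and let $\mathsf R$ be the rotation by $90^\circ$. The matrix $H_iM$ is symmetric exactly when $\operatorname{tr}(\mathsf RH_iM)=0$. Therefore
$$\dim\mathcal Z_2(v)=4-\dim\operatorname{span}(H_0,H_1,H_2),$$
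which gives the first equivalence.

The matrices $J_i$ are simultaneously similar to the symmetric matrices $H_0^{-1/2}H_iH_0^{-1/2}$. Two symmetric $2\times2$ matrices commute exactly when they and $I$ are linearly dependent. So $v$ is regular exactly when $J_1$ and $J_2$ do not commute. Since $J_2=D\Phi(\Phi(p))J_1$ and $J_1=D\Phi(p)$ is invertible, the second equivalence follows.

**The ordinary logit model under the null.** Let $U=0$ and $\beta_1=\dots=\beta_K\neq0$. Along a chain, the vector $\rho$ of subtype shares among cases is constant, and the total risk $\bar q$ is strictly monotone. With $C=\operatorname{diag}(\rho)-\rho\rho^\top$,
$$H=\bar q\,C+\bar q(1-\bar q)\rho\rho^\top.$$
The matrices along the chain therefore span the same space as $C$ and $\rho\rho^\top$. This pair is congruent to $\operatorname{diag}(I_{K-1},0)$ and $\operatorname{diag}(0,1)$, so $\dim\mathcal Z_m$ is constant. If $M\in\mathcal Z_m(v)$, then $CM\beta=M^\top C\beta=0$. The kernel of $C$ is spanned by $\beta$, so $v$ is weakly regular.

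### A.4 Proof of Theorem 1

Let $(\tilde\beta,\tilde g,\tilde P)$ be observationally equivalent, and set $u=\tilde P^{-1}\circ P$. By (1) and positivity, $u(g(X)+a\beta)=\tilde g(X)+a\tilde\beta$ almost surely for $a=0,1$. By continuity,
$$u(v+\beta)-u(v)=\tilde\beta\qquad(v\in V).\tag{A.2}$$
Also $Du(v)=\tilde H(u(v))^{-1}H(v)$. Hence $Du(v)$ has positive eigenvalues, and
$$H(v)Du(v)\text{ is symmetric for every }v.\tag{A.3}$$
Differentiating (A.2) gives $Du(v+\beta)=Du(v)$ on $V$. Together with (A.3), this shows that on every observed chain
$$Du(v)=Du(v+\beta)=\dots=Du(v+m\beta)\in\mathcal Z_m(v).\tag{A.4}$$

**(a)** Every chain starting in $[v_0,v_0+\beta]$ is observed. By (A.4) and continuity, $Du(v)\beta=c(v)\beta$ on this segment, with $c(v)>0$. Therefore
$$\tilde\beta=\int_0^1Du(v_0+t\beta)\beta\,dt$$
is a positive multiple of $\beta$.

**(b)** By (A.4) and continuity, $Du=c(v)I$ on $\Omega$. Given $j$, choose $k\neq j$, which is possible because $K\ge2$. Then
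$$\partial_jc=\partial_j\partial_ku_k=\partial_k\partial_ju_k=0.$$
Since $\Omega$ is connected, $u(v)=cv+u_0$ on $\Omega$ for a constant $c>0$. This says that $\tilde P(cv+u_0)=P(v)$ on $\Omega$. Equation (A.2) at $v_0$ gives $\tilde\beta=c\beta$.

Suppose that $\gamma_{g(x)}$ lies in $\Omega$. For almost every such $x$, we have $\tilde g(x)=cg(x)+u_0$, so the path of the second model satisfies
$$\tilde\gamma_{\tilde g(x)}(ct)=c\gamma_{g(x)}(t)+u_0.$$
Moreover, $\tilde w_{jk}(cv+u_0)=w_{jk}(v)/c$ on $\Omega$. A change of variables shows that (3) has the same value in both models. ∎

### A.5 Proofs of Theorem 2 and Corollary 1

For two equivalent analytic models, $u$ is analytic on $\mathbb R^K$. Hence (A.2) holds on all of $\mathbb R^K$. It follows that (A.4) holds for every chain, and that both models have the same map $\Phi$ on all of $\Delta$.

**(a)** Suppose that $\beta_k>\beta_j$ but $\tilde\beta_k\le\tilde\beta_j$. Let $v^t\in\mathbb R^{K+1}$ have coordinates $j$ and $k$ equal to zero and all others equal to $-t$. Put $p^t=P(v^t)$, and include the zeroth coordinate in probability vectors. As $t\to\infty$, we have $\sum_{i\ne j,k}p_i^t\to0$ and
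$$p^t_k\to\Pr(\varepsilon_k>\varepsilon_j),\qquad \Phi(p^t)_k\to\Pr(\varepsilon_k+\beta_k>\varepsilon_j+\beta_j).$$
The second limit exceeds the first. Indeed, the difference is at least the drop in $P_j$ when $v_k$ is raised from $v_j$ to $v_j+\beta_k-\beta_j$, and this is positive because $w_{jk}>0$.

In the second model, nobody moves from $j$ to $k$. Hence $\Phi(p^t)_k\le p_k^t+\sum_{i\ne j,k}p_i^t$, a contradiction. Exchanging the roles of the two models proves (a).

**(b)** Regularity is a maximal-rank condition, so the regular points form an open set. On it, $Du$ is scalar by (A.4). As in Section A.4, $u(v)=cv+u_0$ on a ball, and hence everywhere by analyticity. Thus $\tilde\beta=c\beta$ and $\tilde g=cg+u_0$. By Section A.1, $\tilde\varepsilon$ has the law of $c\varepsilon-u_0$.

**(c)** The matrix $HM$ is symmetric exactly when $M$ is self-adjoint for the form (A.1), and this does not depend on which label is the reference. We may therefore relabel so that $0=\beta_0<\beta_1<\dots<\beta_K$ and $E\,e^{U_k}<\infty$.

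Fix $v$, and suppose that $H(v-i\beta)M$ is symmetric for all integers $i\ge0$. We show that $M$ is scalar. Evaluate all quantities at $v-i\beta$, and put $\rho_k=e^{-\beta_k}$. Since $q_k=\rho_k^ie^{v_k+U_k}q_0$, dominated convergence gives, as $i\to\infty$,
$$w_{0k}/\rho_k^i\to e^{v_k}E\,e^{U_k}>0,\qquad w_{jk}/\rho_k^i\to0\quad(j,k\ge1,\ j\neq k).\tag{A.5}$$
We also have
$$(HM)_{jk}=w_{0j}M_{jk}+\sum_{l\ge1,\ l\neq j}w_{jl}(M_{jk}-M_{lk}).$$

Let $j<k$, so that $\rho_j>\rho_k$. By (A.5), $(HM)_{jk}=w_{0j}M_{jk}+o(\rho_j^i)$, while $(HM)_{kj}=O(\rho_k^i)$. Symmetry forces $M_{jk}=0$. So $M$ is lower triangular.

It follows that, for $j<k$,
$$(HM)_{jk}=-\sum_{l\ge k}w_{jl}M_{lk}=o(\rho_k^i),\qquad (HM)_{kj}=w_{0k}M_{kj}+o(\rho_k^i).$$
Hence $M_{kj}=0$, and $M$ is diagonal. Symmetry now reads $w_{jk}M_{kk}=w_{jk}M_{jj}$, so $M$ is scalar.

It remains to bound the length of the chain. Let $d_m$ be the maximum over $v$ of $\dim\operatorname{span}\{H(v+i\beta):0\le i\le m\}$. By analyticity, this maximum is attained outside a null set. Since $d_0=1$ and $d_m\le K(K+1)/2$, there is $m\le K(K+1)/2-1$ with $d_{m+1}=d_m$.

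For almost every $v$, both maxima are attained at all the points $v+i\beta$, $i\in\mathbb Z$. Two successive windows of $m+1$ matrices then have the same span as their union. Every window therefore spans all the matrices $H(v+i\beta)$, $i\in\mathbb Z$. By the first part of the proof, $\mathcal Z_m(v)$ contains only scalars, and the same holds for any larger $m$. ∎

**Proof of Corollary 1.** If $\beta_0,\beta_1,\beta_2$ are distinct, apply (b) and (c). Otherwise they take exactly two values, and (a) determines $\beta$ up to scale. By Proposition 1, either all changes of outcome end at one label or all start at one label. In both cases the margins $\pi(0,x)$ and $\pi(1,x)$ determine the joint law. ∎

### A.6 Proof of Theorem 3

**Lemma A.1.** *Let $\varepsilon$ have a smooth positive density, and let $\delta$ be smooth with compact support in $\Delta$. For small $\tau$, the map $P^\tau=(\nabla f+\tau\nabla\delta)^{-1}$ is the probability map of some $\varepsilon^\tau$ that satisfies Assumption 2.*

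*Proof.* For small $\tau$, the function $f+\tau\delta$ has a positive definite Hessian and equals $f$ outside a compact set. Its gradient is therefore an injective proper local diffeomorphism, hence a diffeomorphism onto $\mathbb R^K$. The inverse $P^\tau$ is a gradient. It equals $P$ outside a fixed compact set and converges to $P$ with all derivatives as $\tau\to0$. So the inequalities $w_{jk}>0$ persist.

The function $y\mapsto1-\sum_{k\geq1}P_k^\tau(-y)$ equals the distribution function of $\varepsilon$ outside a compact set. Its mixed derivative $\partial_1\cdots\partial_K$ is positive for small $\tau$. It is thus the distribution function of some $\varepsilon^\tau$.

Let $P'$ be the probability map of $\varepsilon^\tau$. Then $P'-P^\tau$ is a gradient whose coordinates sum to zero, so it is constant along lines in the direction $(1,\dots,1)$. It tends to zero at the negative end of each such line. Hence $P'=P^\tau$. ∎

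Fix $b$ not parallel to $\beta$. It suffices to find $\delta$ such that $u=\nabla\delta\circ P$ satisfies $u(v+\beta)-u(v)=b$ on $\mathcal G$. For then
$$P^\tau\big(g+\tau\,u\circ g+a(\beta+\tau b)\big)=P(g+a\beta),\qquad a=0,1,$$
which is an equivalent model with coefficient vector $\beta+\tau b$.

**(a)** Take $\delta=0$ near $P(\mathcal G)$ and $\delta(p)=b^\top p$ near $P(\mathcal G+\beta)$.

**(b)** Near the line, $N(v)=H(v)^{-1}H(v+\beta)$ is not scalar, so $\mathcal Z_1(v)=\operatorname{span}(I,N(v))$. No point is regular, so the pairs $H(v),H(v+\beta)$ and $H(v+\beta),H(v+2\beta)$ have the same span. Therefore $\mathcal Z_1(v+\beta)=\mathcal Z_1(v)$.

The vectors $\beta$ and $N(v)\beta$ are independent, so $M\mapsto M\beta$ is an isomorphism from $\mathcal Z_1(v)$ onto $\mathbb R^2$. Fix $y$ not parallel to $\beta$. The condition $Du(v)\in\mathcal Z_1(v)$ is then equivalent to a system
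$$\partial_yu=\Gamma(v)\,\partial_\beta u,$$
with $\Gamma$ analytic and $\Gamma(v+\beta)=\Gamma(v)$.

The Cauchy–Kovalevskaya theorem gives a unique analytic solution with $u(v_0+t\beta)=tb$ in a convex neighborhood of any compact segment of the line. Choose this segment to contain the given one and its translate by $\beta$. The function $u(v+\beta)-u(v)$ solves the same system with constant data $b$, so by uniqueness it equals $b$.

Since $H\,Du$ is symmetric, so is $D(u\circ P^{-1})=Du\,H^{-1}$. Thus $u\circ P^{-1}$ is a gradient on the simply connected image of the neighborhood. Multiplying its potential by a cutoff function gives $\delta$. ∎

### A.7 Proof of Theorem 4

Define $T:\mathcal F\times\mathbb R^K\to\mathcal H$ by
$$\langle T\eta,\Psi\rangle=E\big[1\{X\in B\}\,\Psi(X)^\top\{\nabla h(\pi(1,X))-\nabla h(\pi(0,X))-b\}\big].$$
Then $T\eta_0=0$. The following lemma is a quantitative form of Theorem 1(a).

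**Lemma A.2.** *If $y^\top\beta=0$, there is a smooth $\Psi$ with compact support in $B$ such that $\langle T\eta,\Psi\rangle=y^\top b$ for all $\eta=(h,b)$.*

*Proof.* Put $u=\nabla h\circ P$ and $r(v)=u(v+\beta)-u(v)-b$. Then $H\,Du=H(\nabla^2h)H$ is symmetric. Write $H_i=H(v+i\beta)$, and use the Frobenius inner product for matrices.

The orthogonal complement of $\mathcal Z_m(v)$ is the set of sums $\sum_{i=0}^mH_i\Xi_i$ with antisymmetric $\Xi_i$. By weak regularity it contains $y\beta^\top$, because $\langle y\beta^\top,M\rangle=y^\top M\beta$. The rank is constant, so the pseudoinverse gives smooth antisymmetric $\Xi_i(v)$ with $y\beta^\top=\sum_iH_i\Xi_i$ near $[v_0,v_0+\beta]$. Since $\langle H_i\Xi_i,Du(v+i\beta)\rangle=0$,
$$y^\top Du(v)\beta=\sum_{i=0}^m\langle H_i\Xi_i,\,Du(v)-Du(v+i\beta)\rangle=-\sum_{i=1}^m\sum_{l=0}^{i-1}\langle H_i\Xi_i,\,Dr(v+l\beta)\rangle.\tag{A.6}$$

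Let $\omega$ be a smooth probability density supported near $v_0$, and set $\chi(v)=\int_0^1\omega(v-t\beta)\,dt$. Then
$$\int\chi\,y^\top Du\,\beta=\int\omega(v)\,y^\top\{u(v+\beta)-u(v)\}\,dv=y^\top b+\int\omega\,y^\top r.$$
Substitute (A.6) and integrate by parts. This gives $y^\top b=\int\psi^\top r$, where $\psi$ is smooth, does not depend on $\eta$, and has compact support near $[v_0,v_0+m\beta]$, hence in $g(B)$.

Choose a smooth $\kappa\ge0$ with compact support in $B$ such that $g(\{\kappa>0\})$ covers the support of $\psi$. Because $g$ is a submersion, the image under $g$ of the $\kappa$-weighted law of $X$ has a smooth density $\mu$. This density is positive on the support of $\psi$. The function $\Psi=\kappa\cdot(\psi/\mu)\circ g$ satisfies $E[\Psi(X)^\top r(g(X))]=\int\psi^\top r$, as required. ∎

Let $T_0$ and $\hat T_0$ be the restrictions of $T$ and $\hat T$ to $\{\ell^\top b=0\}$. Let $\zeta$ represent the functional $z^\top b$ on this subspace. Lemma A.2 with $y=z-(z^\top\theta)\ell$ shows that $T_0^*\Psi=\zeta$ has a solution. Let $\Psi_0$ be the solution of minimal norm. Since $\zeta\ne0$, we have $E[1\{X\in B\}|\Psi_0(X)|^2]>0$.

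**The operator.** Condition on the first part of the sample. The spaces $\mathcal F$ and $\mathcal H$ embed in $C^3$ and in the bounded continuous functions, respectively. Taylor's theorem gives, for $X\in B$,
$$\big|E[\xi_a\mid X]-\nabla h(\pi(a,X))\big|\le C\|h\|\,|\hat\pi_a-\pi(a,X)|\,\big(|\hat\pi_a-\pi(a,X)|+|\hat e-e|\big).$$
Hence $\|E\hat T-T\|=o_p(n^{-1/2})$. Each observation contributes to $\hat T$ an operator of rank at most $K$ and bounded norm. The variance of their average in Hilbert–Schmidt norm is therefore $O(1/n)$. Thus $\|\hat T-T\|=O_p(n^{-1/2})$. Because $\|\hat T\hat\eta\|\le\|\hat T\eta_0\|$,
$$\|T\hat\eta\|\le2R\,\|\hat T-T\|=O_p(n^{-1/2}).\tag{A.7}$$

**The weight function.** Comparing $\hat\Psi$ with $\Psi_0$ in its objective function gives
$$\|\hat T_0^*\hat\Psi-\zeta\|^2+\alpha_n\|\hat\Psi\|^2\le O_p(1/n)+\alpha_n\|\Psi_0\|^2.$$
So $\|\hat\Psi\|^2\le\|\Psi_0\|^2+o_p(1)$ and $\|T_0^*(\hat\Psi-\Psi_0)\|=o_p(1)$. The minimal solution $\Psi_0$ lies in the closure of the range of $T_0$, so $\langle\hat\Psi-\Psi_0,\Psi_0\rangle=o_p(1)$. Consequently,
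$$\|\hat\Psi-\Psi_0\|^2=\|\hat\Psi\|^2-\|\Psi_0\|^2-2\langle\hat\Psi-\Psi_0,\Psi_0\rangle=o_p(1).\tag{A.8}$$

**(a)** The vector $\hat\eta-\eta_0$ lies in the domain of $T_0$, so $\langle T\hat\eta,\Psi_0\rangle=z^\top(\hat b-\theta)$. Condition on the first two parts of the sample, and let $\mathbb P_3$ denote the average over the third. The bias bound above gives
$$\hat\theta_z-z^\top\theta=-(\mathbb P_3-E)\big[\hat\Psi^\top S(\hat\eta)\big]+\langle T\hat\eta,\Psi_0-\hat\Psi\rangle+o_p(n^{-1/2}).$$
The second term is $o_p(n^{-1/2})$ by (A.7) and (A.8).

The summands in the first term are conditionally i.i.d. and bounded by a multiple of $\|\hat\Psi\|=O_p(1)$. Their variance is at least their expected variance given $(X,A)$. On $\Delta_0$, the covariance matrix of $\mathbf Y$ is uniformly positive definite, and $\nabla^2\hat h\succeq I/R$. The variance is therefore at least a constant times $E[1\{X\in B\}|\hat\Psi(X)|^2]$, which has a positive limit by (A.8). The Berry–Esseen theorem and the law of large numbers for $\hat\sigma^2$ prove (a).

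**(b)** The set $\mathcal C$ is compact in $C^2(\Delta_0)\times\mathbb R^K$, and $T$ is continuous in this topology. By (A.7), the distance from $\hat\eta$ to $\{\eta\in\mathcal C:T\eta=0\}$ tends to zero in probability.

For $\eta$ in this set, $u=\nabla h\circ P$ satisfies (A.3), and it satisfies (A.2) on $g(B)$ with $b$ in place of $\tilde\beta$. The set $\Omega$ is open and lies in the closure of $g(B)\cup(g(B)+\beta)$, so $P(\Omega)$ is interior to $\Delta_0$. The proof of Theorem 1(b) gives $u=cv+u_0$ on $\Omega$ and $b=c\beta$, with $c>0$. The plug-in formula is therefore exact at $(\eta,\pi(0,x))$.

The formula is also continuous at that point, because $\nabla^2h\succeq I/R$ and the path is a compact subset of the interior of $\nabla h(\Delta_0)$. Compactness and the consistency of $\hat p$ complete the proof. ∎
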